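# Time reversal in a shaken double well without reversing the interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** An echo can reveal whether the decay of Josephson oscillations in a Bose-Einstein condensate is coherent. Existing echoes for this nonlinear dynamics change the sign of the interaction or drive the coupling between the two modes strongly. This paper proves that neither is needed in the Rabi regime $N|U|<2J$. With tunnelling and interaction fixed, a time-dependent tilt undoes the $N$-particle evolution with an error below any prescribed power of $1/N$. The evolution may have lasted for any prescribed power of $N$. Apart from an overhead growing as an arbitrarily small power of $N$, the reversal takes an arbitrarily small fraction of that time. On the collapse time-scale, any return probability that stays bounded away from zero certifies a quantum Fisher information of order $N^2$. The results are analytic and hold for sufficiently large $N$.

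---

Condensates in double wells give experimental access to nonlinear Josephson oscillations [1] and to many-particle entanglement [2]. If all atoms start in one well, the oscillations collapse even in a perfectly isolated system [3]. The result is a mesoscopic superposition, but its population statistics look like those of a decohered condensate.

The dynamics will be described by the two-mode Hamiltonian [3] with a tilt $f$,

$$
\hat H=-J(\hat c_1^\dagger\hat c_2+\hat c_2^\dagger\hat c_1)+\frac U2\sum_{i=1}^2\hat n_i(\hat n_i-1)+NUf\,\frac{\hat n_2-\hat n_1}{2}. \tag{1}
$$

Introduce a spin $S=N/2$ with $\hat S_z=(\hat n_2-\hat n_1)/2$ and $\hat S_x+i\hat S_y=\hat c_2^\dagger\hat c_1$, and write $(\hat x,\hat y,\hat z)=\hat{\mathbf S}/S$. Complex conjugation combined with $e^{i\pi\hat S_z}$ maps $(U,Uf)$ to $(-U,-Uf)$, so it suffices to treat $U>0$. Measuring energy in units of $NU$ and time by $\tau=NUt/\hbar$ gives, up to a constant,

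$$
\hat H=\hat H_0+f(\tau)\hat S_z,\qquad \hat H_0=S\left(\tfrac12\hat z^2-j_0\hat x\right),\qquad j_0=\frac{2J}{NU}. \tag{2}
$$

Throughout, $j_0>1$ is fixed. The Fock states are denoted by $|m\rangle$, where $\hat S_z|m\rangle=m|m\rangle$. The initial state $|\psi_0\rangle=|S\rangle$ has all atoms in well 2 and mean energy $S/2$.

Superpositions will be quantified by the quantum Fisher information $F_Q$ for $\hat S_z$. It equals $4\,\mathrm{Var}\,\hat S_z$ for pure states. Mixtures of product states obey $F_Q\le N$, and the largest possible value is $N^2$ [4].

The collapse occurs at $\tau\sim\sqrt N$, whereas natural revivals take $\tau\sim N$ and are in general imperfect [5]. Weiss [6] therefore proposed an echo in which shaking inverts the effective tunnelling while a Feshbach resonance inverts $U$. His numerics for $N=100$ and $NU/J=0.4$ recover more than 90% of the population imbalance and show that product states give a weaker signal. Echoes have since become a standard tool of quantum metrology [7,8].

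The sign change of the interaction can be avoided by methods in the spirit of the magic echo [9]. For collective spins, Hu *et al.* [10] use rapid transverse $\pi/2$ pulses, which run one-axis twisting backwards at half speed. Ma *et al.* [11] use a modulated coupling with amplitude and frequency much larger than the collective interaction. Both schemes rest on a leading-order average Hamiltonian and are tested numerically. In a double well, such transverse driving would require tunnelling much faster than $NU/\hbar$.

The only control used here is the tilt

$$
f(\tau)=\varepsilon(\tau)+\frac{d}{d\tau}\left[K(\tau)\sin\omega\tau\right], \tag{3}
$$

with slowly varying $\varepsilon$ and $K$.

**Theorem 1.** *Fix $j_0>1$, $0<\delta<1/2$, $\eta>0$ and $p,q\ge1$. Let $\hat\Pi$ be the spectral projector onto $|\hat H_0/S-1/2|\le N^{-\delta}$. There is a constant $C$ such that the following holds for all sufficiently large $N$ and all $0\le\tau_0\le N^p$. A smooth tilt (3) with $\omega=N^\delta$, $|f|\le CN^\delta$ and duration*

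$$
\tau_{\rm back}\le\eta\,\tau_0+CN^\delta \tag{4}
$$

*generates, under the full Hamiltonian (2), a propagator $\hat V$ with*

$$
\left\|\left(\hat Ve^{-i\tau_0\hat H_0}-e^{i\alpha}\right)\hat\Pi\right\|\le N^{-q} \tag{5}
$$

*for some real $\alpha$. Moreover, $\|(1-\hat\Pi)\psi_0\|$ decreases faster than any power of $N$.*

Thus one waveform reverses all states in a window of order $N^{1-\delta}$ levels, which is much wider than the energy spread $\sqrt N$ of $\psi_0$.

The scheme never realises $-\hat H_0$. It carries the levels adiabatically through several Hamiltonians whose anharmonicities add up to zero. The influence of adiabatic cycles on revivals was studied in Refs. [12,13]. The new ingredient is that a shaken double well supplies anharmonicities of every order, of either sign and of unlimited size.

To see this, recall that fast shaking replaces $j_0$ by $j=j_0\mathcal J_0(K)$ [14]. Keeping $K\ge0$ below the first zero of the Bessel function $\mathcal J_0$ gives access to the mean-field energies

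$$
h_b=\tfrac12z^2+\varepsilon z-jx,\qquad b=(j,\varepsilon),\quad 0<j\le j_0. \tag{6}
$$

These are functions on the unit sphere, with Poisson bracket $\{x,y\}=z$ and cyclic permutations. Only the path-connected set

$$
\mathcal B=\left\{b:\ 0<j\le j_0,\ \varepsilon\ge0,\ j^{2/3}+\varepsilon^{2/3}>1\right\} \tag{7}
$$

will be used. It lies outside the Stoner-Wohlfarth astroid [15] and contains the undriven point $b_0=(j_0,0)$.

For $b\in\mathcal B$, $h_b$ has exactly two critical points. Indeed, for $\varepsilon>0$ the Lagrange multiplier $\mu$ obeys $j^2/\mu^2+\varepsilon^2/(\mu-1)^2=1$. There is one solution below 0 and one above 1, while on $(0,1)$ the left-hand side is at least $(j^{2/3}+\varepsilon^{2/3})^3>1$. For $\varepsilon=0$ and $j>1$ the critical points are $x=\pm1$. Every other level set is therefore a single periodic orbit.

Label the orbit of energy $E$ by its action

$$
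I=-1+\frac{1}{2\pi}\,\mathrm{Area}\{h_b<E\}\in(-1,1), \tag{8}
$$

and write $E=e_b(I)$. The angular frequency of the orbit is $\nu=e_b'(I)>0$. Define $I_0$ by $e_{b_0}(I_0)=1/2$. For a fixed integer $n\ge2$ and a smooth function $e$, put

$$
\mathbf v[e]=\left(e''(I_0),\dots,e^{(n)}(I_0)\right).
$$

**Lemma 1.** *The convex hull of $\{\mathbf v[e_b]:b\in\mathcal B\}$ is all of $\mathbb R^{n-1}$.*

*Proof.* A convex proper subset of $\mathbb R^{n-1}$ lies in a half-space. It therefore suffices to show that every non-zero linear combination of $e_b''(I_0),\dots,e_b^{(n)}(I_0)$ is unbounded below on $\mathcal B$. This is done by making the orbit pass close to a point where two new critical points are about to appear.

On an orbit, $jx=Q(z)\equiv z^2/2+\varepsilon z-E$ and $jy=-\dot z$. Hence $z(\tau)$ has the period of the orbit, and

$$
\dot z^2=Y(z)\equiv j^2(1-z^2)-Q(z)^2. \tag{9}
$$

Write $Y(z_c+v)=a_0v^4+4a_1v^3+6a_2v^2+4a_3v+a_4$. The invariants

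$$
\begin{aligned}
g_2&=a_0a_4-4a_1a_3+3a_2^2,\\
g_3&=a_0a_2a_4+2a_1a_2a_3-a_2^3-a_0a_3^2-a_1^2a_4
\end{aligned}
$$

do not depend on $z_c$. If $g_2<0$, then $g_2^3-27g_3^2\neq0$ and $Y$ has simple roots. The solution starting at a root is then a non-constant Möbius function of the Weierstrass function $\wp(\tau;g_2,g_3)$ [16]. Consequently

$$
\frac{\pi}{\nu(g_2,g_3)}=\int_{s_*}^\infty\frac{ds}{\sqrt{4s^3-g_2s-g_3}}, \tag{10}
$$

where $s_*$ is the only real root of the cubic. This function is smooth for $g_2<0$ and obeys

$$
\nu(-\lambda^4,\lambda^6\sigma)=\lambda F(\sigma),\qquad F(\sigma)\equiv\nu(-1,\sigma)>0. \tag{11}
$$

The same scaling shows that $F(\sigma)/|\sigma|^{1/6}$ tends to the finite positive values $\nu(0,\pm1)$ as $\sigma\to\pm\infty$.

For $0<\beta<\pi/2$ choose

$$
j=\sin^3\beta,\quad \varepsilon_c=\cos^3\beta,\quad E_c=\sin^2\beta-\tfrac12\cos^2\beta,\quad z_c=-\cos\beta .
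$$

At $(\varepsilon,E)=(\varepsilon_c,E_c)$ one finds $Q(z_c)=-\sin^4\beta$ and $Q'(z_c)=-\cos\beta\sin^2\beta$. This gives $a_0=-\frac14$, $a_1=\frac14\cos\beta\sin^2\beta$ and $a_2=a_3=a_4=0$. Keep $j$ fixed, and put $\Delta\varepsilon=\varepsilon-\varepsilon_c$ and $\Delta E=E-E_c-z_c\Delta\varepsilon$. Then $Q$ changes by $v\Delta\varepsilon-\Delta E$, and to first order

$$
\begin{aligned}
g_2&=-\tfrac12\cos\beta\sin^6\beta\;\Delta\varepsilon+\tfrac12(1+\cos^2\beta)\sin^4\beta\;\Delta E,\\
g_3&=\gamma\,\Delta E,\qquad \gamma=\tfrac18\cos^2\beta\sin^8\beta>0.
\end{aligned} \tag{12}
$$

The action (8) is continuous in $(j,\varepsilon,E)$. At $\beta=0$ the energy $E_c$ is the minimum of $h_b$, and at $\beta=\pi/2$ it is the maximum. Hence there are $0<\beta_1<\beta_2<\pi/2$ at which the action of $E_c$ lies below and above $I_0$, respectively.

Fix $\sigma$ and let $\lambda>0$ be small. By the inverse function theorem, the equations $(g_2,g_3)=(-\lambda^4,\lambda^6\sigma)$ have a solution $(\varepsilon,E)$ near $(\varepsilon_c,E_c)$ that is continuous in $\beta\in[\beta_1,\beta_2]$. It satisfies

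$$
\Delta\varepsilon=\frac{2\lambda^4}{\cos\beta\sin^6\beta}+O(\lambda^6)>0,
$$

so $b\in\mathcal B$. By the intermediate value theorem, $\beta$ can be chosen so that this orbit has action exactly $I_0$.

Now fix this $b$. As $g_2$ and $g_3$ are polynomials in the energy, Eqs. (11) and (12) show that the frequency at energy $E+\lambda^6s$ is $\lambda[F(\sigma+\gamma s)+o(1)]$ for $\lambda\to0$. This holds for bounded $s$, together with all $s$-derivatives. Since $d/dI=\nu\,d/dE$,

$$
e_b^{(k)}(I_0)=\lambda^{6-5k}\gamma^{k-1}\left[\frac{d^{k-1}F}{d\xi^{k-1}}+o(1)\right],\qquad \xi=\int_0^\sigma\frac{d\sigma'}{F(\sigma')}. \tag{13}
$$

Here $\gamma$ stays between positive constants. The variable $\xi$ covers the real line, and $F$ grows like $|\xi|^{1/5}$ at both ends.

Every derivative $F^{(l)}(\xi)$ with $l\ge1$ takes both signs. For $l=1$ this follows from the growth at both ends. For $l\ge2$, the $l$th centred difference of $F$ at 0 with step $L$ equals

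$$
L^{l-1}\int B_l(\xi/L)\,F^{(l)}(\xi)\,d\xi ,
$$

where $B_l$ is the $l$-fold convolution of the indicator function of $[-\frac12,\frac12]$. The function $B_l$ is non-negative, and positive near 0. Since $F$ is not a polynomial, $F^{(l)}\not\equiv0$. If $F^{(l)}$ had one sign, the difference would grow at least linearly in $L$. But it is $O(L^{1/5})$.

In a given linear combination, the highest derivative that occurs dominates as $\lambda\to0$, by Eq. (13). Choosing $\sigma$ so that this term is negative sends the combination to $-\infty$. ∎

Lemma 1 concerns only the effective mean-field energy. The full $N$-particle Schrödinger equation also contains quantum corrections, corrections from the finite shaking frequency and corrections from the finite ramp speed. Over times $N^p$ their effect is large. The next lemma shows that they merely add smooth phases, which can be cancelled along with the rest.

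Take a fixed smooth path $(K(u),\varepsilon(u))$, $0\le u\le1$, with $b(u)\in\mathcal B$ and $b(0)=b_0$. Mark points $0=u_0<\dots<u_M=1$ and write $b_i=b(u_i)$. Let $u(\tau)$ rest at each $u_i$ in turn for a time $\tau_i\ge0$, and finally run back from 1 to 0. Each move follows a fixed smooth profile, flat at both ends and stretched to the duration $\omega=N^\delta$. The rest at $u_0$ is the undriven evolution, so the total propagator is $\hat Ve^{-i\tau_0\hat H_0}$. Call the total duration $\tau_{\rm tot}$.

**Lemma 2.** *For every $R$ there is an $N$-independent $r>0$, and there are a unitary $\hat A$ and smooth real functions $d_0,\dots,d_M,\Phi_{\rm ramp}$, all independent of the $\tau_i$, such that for $|m/S-I_0|\le r$*

$$
\hat H_0\hat A|m\rangle=S\,d_0(m/S)\,\hat A|m\rangle+O(N^{-R}), \tag{14}
$$

$$
\hat Ve^{-i\tau_0\hat H_0}\hat A|m\rangle=e^{-iS\Phi(m/S)}\hat A|m\rangle+O(\tau_{\rm tot}N^{-R}), \tag{15}
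$$

*where $\Phi=\Phi_{\rm ramp}+\sum_{i=0}^M\tau_id_i$. On $|I-I_0|\le r$ one has $d_i=e_{b_i}+O(1/\omega)$ and $\Phi_{\rm ramp}=O(\omega)$, and likewise for every derivative.*

*Proof.* The method is the classical one of successive averaging [17], applied to operators (cf. Ref. [18]). With the atomic coherent states $|\mathbf n\rangle$, define

$$
T(a)=\frac{N+1}{4\pi}\int a(\mathbf n)\,|\mathbf n\rangle\langle\mathbf n|\,d^2\mathbf n .
$$

Then $\hat x=(1+1/S)T(x)$, and similarly for $y$ and $z$. Since $T(a)$ is a compression of multiplication by $a$,

$$
\|T(a)\psi\|^2\le\langle\psi|T(|a|^2)|\psi\rangle\le\sup|a|^2 \tag{16}
$$

for normalised $\psi$. The other input is the product theorem of Berezin-Toeplitz quantisation [19]. For every $k$, in operator norm and uniformly on bounded sets of smooth functions,

$$
T(a)T(w)=\sum_{l<k}S^{-l}\,T(C_l(a,w))+O(S^{-k}). \tag{17}
$$

The $C_l$ are bidifferential operators with $C_0(a,w)=aw$ and $C_1(a,w)-C_1(w,a)=i\{a,w\}$.

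Below, $\simeq$ denotes equality up to an error that can be made smaller than any given power of $N$ by taking finitely many terms and steps. A Hamiltonian has symbol $a$ if it is $\simeq S\,T(a)$. Symbols may depend on $N$, on $\tau$ and, periodically, on the fast phase $\vartheta=\omega\tau$. A symbol has *order $k$* if it and all its derivatives are $O(\omega^{-k})$, with an extra factor $1/\omega$ for each $\tau$-derivative at fixed $\vartheta$. All symbols will depend on $\tau$ only through $u$ and its derivatives, so all bounds are uniform in the $\tau_i$.

Let $a$ have order 0, let $w$ be real and of order $k\ge1$, and put $\hat G=S\,T(w)$. The substitution $\psi=e^{-i\hat G}\psi'$ produces the Hamiltonian

$$
e^{i\hat G}\hat He^{-i\hat G}-\int_0^1e^{is\hat G}\,\frac{d\hat G}{d\tau}\,e^{-is\hat G}\,ds .
$$

By Eq. (17), each commutator with $\hat G$ raises the order by $k$. Taylor's formula with integral remainder therefore gives the new symbol

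$$
a-\dot w+\{a-\tfrac12\dot w,\,w\}+(\text{order }k+1),\qquad \dot w=(\omega\partial_\vartheta+\partial_\tau)w. \tag{18}
$$

(i) First the fast phase is removed. In the frame rotated by $e^{-iK\sin\vartheta\,\hat S_z}$, the symbol has order 0 and its $\vartheta$-average is $h_{b(u)}+O(1/S)$. Suppose that its part $\tilde a$ of zero $\vartheta$-average has order $k\ge0$. Let $w$ be the zero-average solution of $\omega\partial_\vartheta w=\tilde a$, which has order $k+1$. By Eq. (18), the transformation replaces $\tilde a$ by terms of order $k+1$. Iterating leaves a $\vartheta$-independent symbol $h_{b(u)}+(\text{order }1)$. These transformations are the identity whenever $u$ is at rest at 0, because $K$ then vanishes with all its derivatives.

(ii) Next the orbits are straightened. Extend $h_u=h_{b(u)}$ smoothly to $-1\le u\le0$, with $h_{-1}=z$ and only two critical points throughout. For example, switch off the $z^2$ term and then rotate the linear term.

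Let $I_u(\mathbf n)$ be the action of the orbit of $h_u$ through $\mathbf n$. The area of $\{I_u<I\}$ does not depend on $u$, so $\partial_uI_u$ has zero average on each orbit. The equation

$$
\partial_uI_u+\{I_u,w_u\}=0
$$

therefore has a smooth solution on a band of orbits around $I_0$, obtained by integrating along the orbits. Extend $w_u$ to the sphere with a cut-off. Its Hamiltonian flow $\kappa_u$, started at $u=-1$, obeys $I_u\circ\kappa_u=z$ near $z=I_0$.

Define $\hat W(u)$ by $i\partial_u\hat W=S\,T(w_u)\hat W$ and $\hat W(-1)=1$. By Eq. (17), the leading term of $\partial_u[\hat W^\dagger T(a\circ\kappa_u^{-1})\hat W]$ vanishes. Integrating over the bounded $u$-interval and iterating gives Egorov's expansion

$$
\hat W^\dagger T(a)\hat W\simeq T(a\circ\kappa_u+S^{-1}a^{[1]}+\dots),
$$

with coefficients smooth in $u$. The substitution $\psi'=\hat W(u(\tau))\psi''$ also adds the term $-\dot u\,S\,\hat W^\dagger T(w_u)\hat W$, whose symbol has order 1. On a band around $z=I_0$, the symbol is now $e_{b(u)}(z)+(\text{order }1)$.

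(iii) Then the dependence on the azimuth $\phi$ is removed. Suppose that, on the band, the part $\tilde a$ of zero $\phi$-average has order $k\ge1$. Solve $e'_{b(u)}(z)\,\partial_\phi w=\tilde a$ with zero average, and cut $w$ off near the edges of the band. The frequency $e'_{b(u)}$ has a positive lower bound along the compact path, so $w$ has order $k$ and $\dot w$ has order $k+1$. On a slightly narrower band $\{e_{b(u)},w\}=-\tilde a$, and Eq. (18) replaces $\tilde a$ by terms of order $k+1$.

After finitely many steps the symbol is $d(z,\tau)+a_{\rm out}$. On a band $|z-I_0|\le2r$, one has $a_{\rm out}=0$ and $d=e_{b(u)}+(\text{order }1)$.

(iv) Finally this Hamiltonian is applied to $|m\rangle$. The weight $|\langle\mathbf n|m\rangle|^2\propto(1+z)^{S+m}(1-z)^{S-m}$ is concentrated at $I=m/S$, with Gaussian tails of width $O(S^{-1/2})$. Equation (16) gives $T(a_{\rm out})|m\rangle\simeq0$ for $|I-I_0|\le r$.

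The operator $T(d)$ is diagonal. Expanding $d$ around $I$ gives its eigenvalue as

$$
\bar d(I,\tau)\simeq\sum_l\frac{\mu_l(I)}{l!}\,\partial_z^ld(I,\tau),
$$

with a finite sum. The moments $\mu_l=\langle(z-I)^l\rangle$ of this beta distribution are polynomials in $I$ of degree at most $l$. They are uniformly $O(S^{-l/2})$, and hence so are their coefficients. The finite sum thus defines a smooth $\bar d=e_{b(u)}+O(1/\omega)$, with the same estimate for all $I$-derivatives.

Let $\hat A$ be the total transformation when $u$ is at rest at 0. It is the same at the beginning and at the end. Let $d_i$ be $\bar d$ during the $i$th rest, and let $\Phi_{\rm ramp}$ be the integral of $\bar d$ over all moves. This gives Eq. (14), and Duhamel's formula gives Eq. (15). ∎

*Proof of Theorem 1.* Choose $n$ with $(n+1)\delta>p+q+1$, and choose $R>p+q+1$. Put $\rho=(|\mathbf v[e_{b_0}]|+1)/\eta$. By Lemma 1, there are finitely many $b_1,\dots,b_M\in\mathcal B$ such that the convex hull of the $\mathbf v[e_{b_i}]$ contains the ball of radius $2\rho$ around 0. These points do not depend on $N$. Join them by a path and apply Lemma 2.

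For large $N$, the convex hull of $\mathbf v[d_1],\dots,\mathbf v[d_M]$ still contains the ball of radius $\rho$, since its support function has changed by only $O(1/\omega)$. The linear system

$$
\sum_{i=1}^M\tau_i\,\mathbf v[d_i]=\mathbf y\equiv-\tau_0\,\mathbf v[d_0]-\mathbf v[\Phi_{\rm ramp}] \tag{19}
$$

therefore has a solution with $\tau_i\ge0$ and $\sum_{i\ge1}\tau_i=|\mathbf y|/\rho\le\eta\tau_0+O(\omega)$.

The same hull contains 0, so $\sum_{i\ge1}\pi_i\mathbf v[d_i]=0$ for some probability vector $(\pi_i)$. Adding $s\pi_i$ to $\tau_i$ preserves Eq. (19). It increases $\Phi'(I_0)$ at a rate bounded away from zero, because the orbital frequencies are positive. A bounded $s\ge0$ thus achieves

$$
\Phi'(I_0)\in2\pi\mathbb Z,\qquad \Phi''(I_0)=\dots=\Phi^{(n)}(I_0)=0. \tag{20}
$$

This fixes the waveform, which satisfies Eq. (4) and $|f|\le CN^\delta$. For $|m/S-I_0|\le C'N^{-\delta}$, with any constant $C'$,

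$$
S\Phi(m/S)=S\Phi(I_0)+\Phi'(I_0)(m-SI_0)+O\!\left(N^{1+p-(n+1)\delta}\right). \tag{21}
$$

The values of $m$ differ by integers. Modulo $2\pi$, all these phases therefore agree up to $o(N^{-q})$.

It remains to show that $\langle m|\hat A^\dagger\hat\Pi$ is negligible for all other $m$. If $C'N^{-\delta}<|m/S-I_0|\le r$ and $C'$ is large, then $|d_0(m/S)-1/2|\ge2N^{-\delta}$. Equation (14) gives $\hat\Pi\hat A|m\rangle=O(N^{-R})$.

For $|m/S-I_0|>r$, consider $\hat B=\hat A^\dagger\hat H_0\hat A/S-1/2$. The construction above gives $\hat B\simeq T(h_{b_0}\circ\kappa_0-1/2+O(1/\omega))$, and the leading function vanishes only on the circle $z=I_0$. Let $\chi(z)$ be smooth, vanish near $I_0$ and equal 1 for $|z-I_0|\ge r/2$. Dividing order by order with Eq. (17) yields, for any $k$, a bounded symbol $a$ with $T(\chi)\simeq T(a)\hat B^k$. Since $\|\hat B^k\hat A^\dagger\hat\Pi\|\le N^{-k\delta}$ and $\langle m|\simeq\langle m|T(\chi)$, one obtains $\langle m|\hat A^\dagger\hat\Pi\simeq0$. Summing all errors over $m$ costs at most a factor $\sqrt{N+1}$, which proves Eq. (5).

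For the last statement, write $\hat X=(\hat H_0-S/2)/\sqrt S$ in the basis $|S-k\rangle$, $k=0,1,\dots$. This matrix is tridiagonal. At fixed $k$, the diagonal entries tend to 0 and the off-diagonal entries tend to $-j_0\sqrt{(k+1)/2}$. These are the entries of an oscillator coordinate. Hence all moments of $\hat X$ in $\psi_0$ converge to those of a centred Gaussian variable $X$ with variance $j_0^2/2$. Markov's inequality gives $\|(1-\hat\Pi)\psi_0\|=O(N^{-k(1/2-\delta)})$ for every $k$. ∎

A high echo is useful as a test only if statistical mixtures cannot imitate it. Let $\hat\varrho$ be an arbitrary $N$-atom state at the turning point $\tau_0$, for instance after decoherence. The probability of finding all atoms in well 2 at the end is

$$
P=\langle\psi|\hat\varrho|\psi\rangle,\qquad |\psi\rangle=\hat V^\dagger|\psi_0\rangle. \tag{22}
$$

By Theorem 1, coherent evolution gives $P=1-O(N^{-2q})$.

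**Theorem 2.** *Let $\tau_0=c\sqrt S$ with fixed $c>0$, and take $\hat V$ from Theorem 1. There is a constant $c_1>0$, depending only on $c$ and $j_0$, such that for every $P_0\in(0,1]$, all sufficiently large $N$ and every $\hat\varrho$,*

$$
P\ge P_0\quad\Longrightarrow\quad F_Q[\hat\varrho]\ge c_1P_0^4N^2. \tag{23}
$$

In particular, $P\to0$ uniformly over all mixtures of product states, and also for every family of entangled states with $F_Q=o(N^2)$. Unlike the echo of Ref. [7], this test needs no scan of an imprinted phase. The idea of bounding $F_Q$ by a fidelity through its convex-roof form is taken from Ref. [20].

*Proof.* For $\Delta>0$ put

$$
\hat D_{\bar z}=1+\frac{(\hat z-\bar z)^2}{\Delta^2},\qquad \mathcal L(\Delta)=\max_{|\bar z|\le1}\langle\psi|\hat D_{\bar z}^{-1}|\psi\rangle .
$$

For a pure state $\varphi$, take $\bar z=\langle\varphi|\hat z|\varphi\rangle$. The Cauchy-Schwarz inequality gives

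$$
|\langle\psi|\varphi\rangle|^2\le\langle\psi|\hat D_{\bar z}^{-1}|\psi\rangle\langle\varphi|\hat D_{\bar z}|\varphi\rangle\le\mathcal L(\Delta)\left(1+\frac{\mathrm{Var}_\varphi\,\hat z}{\Delta^2}\right).
$$

Now $F_Q[\hat\varrho]$ is the minimum, over all pure-state decompositions of $\hat\varrho$, of the average of $4\,\mathrm{Var}\,\hat S_z$ [21]. Hence, for every $N$,

$$
F_Q[\hat\varrho]\ge N^2\Delta^2\left(\frac{P}{\mathcal L(\Delta)}-1\right). \tag{24}
$$

To bound $\mathcal L$, first note that the undriven frequency $\nu(E)$ has a non-zero derivative. For $b=b_0$, Eq. (9) factorises as $\dot z^2=\frac14(Z_+-z^2)(z^2+Z_-)$, where

$$
Z_\pm=2\Gamma\pm2(E-j_0^2),\qquad \Gamma=j_0\sqrt{j_0^2+1-2E}.
$$

Substituting $z=\sqrt{Z_+}\sin s$ yields

$$
\frac{2\pi}{\nu(E)}=\int_0^{2\pi}\frac{ds}{\sqrt{\frac14Z_-\cos^2s+\Gamma\sin^2s}}. \tag{25}
$$

Both $Z_-$ and $\Gamma$ have negative $E$-derivatives, so $\nu'\equiv\nu'(1/2)<0$.

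Up to $o(1)$ and a phase, $\psi=\hat A\,e^{-i\tau_0Sd_0(\hat z)}\tilde\psi$ with $\tilde\psi=\hat A^\dagger\psi_0$, where $d_0$ is extended smoothly beyond the band. Egorov's expansion and Eq. (16) show that $\|(T(a)-a(\mathbf n_0))\tilde\psi\|\to0$ for every smooth $a$. Here $\mathbf n_0$ is the preimage of the north pole under $\kappa_0$, and it lies on the circle $z=I_0$. By Eq. (14), $\hat X'=\sqrt S\,(d_0(\hat z)-1/2)$ in the state $\tilde\psi$ also converges in distribution to $X$.

If $a$ depends on the azimuth as $e^{il\phi}$, then $T(a)$ raises $m$ by $l$. The evolution multiplies $T(a)$ from the right by the exponential of $i$ times

$$
\tau_0S\left[d_0(\hat z+l/S)-d_0(\hat z)\right]=l\left(\theta_N+c\nu'\hat X'\right)+o(1).
$$

Here $\theta_N$ is the value of $\tau_0d_0'$ at the point where $d_0=1/2$, and the error is uniform for bounded values of $\hat X'$. Along any subsequence on which $\theta_N\to\theta$ modulo $2\pi$, it follows that

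$$
\langle\psi|\hat A\,T(a)\hat A^\dagger|\psi\rangle\to a(\mathbf n_0)\;\mathbb E\,e^{il(\theta+c\nu'X)}. \tag{26}
$$

Apply this to the uniformly convergent azimuthal Fourier series of $z^k\circ\kappa_0$, for each $k$. The distribution of $\hat z$ in $\psi$ converges to that of $z$ on the orbit $E=1/2$, sampled with a Gaussian orbital angle of variance $(c\nu'j_0)^2/2>0$. Modulo $2\pi$, this angle has a density bounded independently of $\theta$.

On this orbit $\dot z^2=\frac14(1-z^2)(z^2+4j_0^2-1)$. The limiting density of $z$ is therefore at most a constant times $(1-z^2)^{-1/2}$. Its integral against $[1+(z-\bar z)^2/\Delta^2]^{-1}$ is at most $c_2\sqrt\Delta$, with $c_2$ depending only on $c$ and $j_0$. At fixed $\Delta$ these test functions are equicontinuous, so

$$
\limsup_{N\to\infty}\mathcal L(\Delta)\le c_2\sqrt\Delta .
$$

Choose $\Delta=(P_0/4c_2)^2$. Then $\mathcal L(\Delta)\le P_0/2$ for large $N$, and Eq. (24) gives Eq. (23) with $c_1=(4c_2)^{-4}$. ∎

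The theorems have definite limits. They concern the two-mode model with $N|U|<2J$, which includes the interaction strength studied in Ref. [6] but excludes self-trapping. The constants have not been evaluated and may be large when $\eta$ or $\delta$ is small, so no fidelity is claimed for a particular value such as $N=100$. Unlike the protocol of Ref. [6], the waveform depends on $N$, which must be known. Theorem 2 assumes that the backward stage is unitary and that an empty well can be detected. The shaking frequency grows as $N^\delta$. If the barrier can instead be raised slowly to reduce $j$, step (i) is unnecessary and both theorems hold with bounded controls.

In summary, tilting a double well is enough to reverse its many-particle dynamics throughout the Rabi regime, with neither a Feshbach resonance nor a strong transverse drive. Near a classical bifurcation, anharmonicities of all orders become large and take both signs. Finitely many waiting times then cancel the accumulated phases to any prescribed order, and for long evolutions they do so in an arbitrarily small fraction of the time it took to build them up. After the collapse, even a weak echo excludes all mixtures of product states for large $N$ and certifies Heisenberg scaling of the quantum Fisher information.

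---

[1] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005).

[2] J. Estève *et al.*, Nature **455**, 1216 (2008).

[3] G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A **55**, 4318 (1997).

[4] L. Pezzè and A. Smerzi, Phys. Rev. Lett. **102**, 100401 (2009).

[5] R. W. Robinett, Phys. Rep. **392**, 1 (2004).

[6] C. Weiss, arXiv:1110.5444.

[7] T. Macrì, A. Smerzi, and L. Pezzè, Phys. Rev. A **94**, 010102(R) (2016).

[8] E. Davis, G. Bentsen, and M. Schleier-Smith, Phys. Rev. Lett. **116**, 053601 (2016); S. Colombo and E. Pedrozo-Peñafiel, arXiv:2607.02320.

[9] W.-K. Rhim, A. Pines, and J. S. Waugh, Phys. Rev. B **3**, 684 (1971).

[10] Z. Hu, Q. Li, X. Zhang, H.-B. Zhang, L.-G. Huang, and Y.-C. Liu, arXiv:2308.04042.

[11] J. Ma, Y. Shen, J. Huang, and C. Lee, arXiv:2409.08524.

[12] C. Jarzynski, Phys. Rev. Lett. **74**, 1264 (1995).

[13] S. Seshadri, S. Lakshmibala, and V. Balakrishnan, arXiv:quant-ph/9910101.

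[14] M. Grifoni and P. Hänggi, Phys. Rep. **304**, 229 (1998).

[15] E. C. Stoner and E. P. Wohlfarth, Phil. Trans. R. Soc. A **240**, 599 (1948).

[16] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), §20.6.

[17] V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006).

[18] M. V. Karasev, arXiv:1404.1790.

[19] M. Bordemann, E. Meinrenken, and M. Schlichenmaier, Commun. Math. Phys. **165**, 281 (1994); L. Charles, Commun. Math. Phys. **239**, 1 (2003); T. Barron, X. Ma, G. Marinescu, and M. Pinsonnault, arXiv:1310.3571.

[20] G. Tóth, T. Moroder, and O. Gühne, arXiv:1409.3806; I. Apellaniz, M. Kleinmann, O. Gühne, and G. Tóth, Phys. Rev. A **95**, 032330 (2017).

[21] G. Tóth and D. Petz, Phys. Rev. A **87**, 032324 (2013); S. Yu, arXiv:1302.5311.
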